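\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Complexity Dichotomy for Qubit Routing on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The qubit routing problem asks for the fewest swaps needed to run a quantum circuit on hardware with limited connectivity.
Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto proved that, on a path, it is NP-hard in general and polynomial-time solvable when each qubit is involved in at most one two-qubit gate.
We determine where the hardness begins.
(1) The problem is NP-hard when each qubit is involved in at most two gates and the circuit splits into parts of at most three qubits, whatever order is imposed on the gates.
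(2) It is NP-hard when only one qubit is involved in more than one gate.
(3) There is no other source of hardness: for circuits whose interaction graphs lie in a subgraph-closed class, the problem is polynomial-time solvable if boundedly many qubits lie in components with at least three vertices, and NP-hard otherwise.
(4) For $n$ qubits and an arbitrary partial order on a set $S$ of gates, the problem can be approximated within $O(n^2|S|^{1/2})$, but not within $n^{O(1)}|S|^{1/2-\varepsilon}$ unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Many quantum computers can apply a two-qubit gate only to neighboring physical qubits.
A compiler must therefore insert swaps that bring the operands of each gate together.
Qubit routing is the problem of minimizing the number of these swaps, starting from a given placement of the qubits.
The most basic topology is a path, known as the linear nearest neighbor architecture.

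The main theorem of Ito et al.~\cite{Ito} states that qubit routing is NP-hard on a path, even when the gates are totally ordered.
Their reduction repeats gates many times in order to hold blocks of qubits together, so every qubit is involved in a large number of gates.
They also give a fixed-parameter algorithm in the number of gates, and a polynomial-time algorithm for \emph{disjoint pairs}, the case where each qubit is involved in at most one gate.
This leaves a wide range between the easy and the hard instances, containing all circuits of constant depth at least two.

We close this gap. All of the following results concern paths.
\begin{enumerate}
\item The problem is NP-hard even when every gate shares a qubit with at most one other gate (Theorem~\ref{thm:two}). In particular, two gates per qubit suffice, which is best possible. The result holds for totally ordered gates, for commuting gates, and for circuits of depth two.
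\item The problem is NP-hard even when only one qubit is involved in more than one gate (Theorem~\ref{thm:hub}).
\item We give an algorithm that covers both tractable cases of~\cite{Ito} (Theorem~\ref{thm:alg}). Together with the hardness results, it classifies all subgraph-closed classes of interaction graphs of circuits (Theorem~\ref{thm:dich}).
\end{enumerate}
We also determine how the best approximation ratio for arbitrary partial orders depends on the number of gates: the exponent is $1/2$, up to factors polynomial in the number of qubits (Theorem~\ref{thm:apx}).

\paragraph{Problem Formulation}
We use the model of~\cite{Ito}.
Logical qubits are called \emph{tokens}, and a \emph{placement} is a bijection from the vertices of a graph $G$ to the set $T$ of tokens.
A \emph{swap} exchanges the tokens on the ends of an edge.
The \emph{gates} form a poset $P=(S,\preceq)$, and a gate $s$ acts on a pair $\varphi(s)$ of tokens.
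In a swap sequence $f_0\leadsto f_1\leadsto\dots\leadsto f_\ell$, two tokens \emph{meet} at time $i$ if they are adjacent in $f_i$.
The sequence is \emph{feasible} if each gate $s$ can be given a time $i(s)$ at which its tokens meet, such that $s\preceq s'$ implies $i(s)\le i(s')$.

\begin{mdframed}
\noindent\textsc{Qubit Routing}
\begin{description}
\item[Input.] A graph $G$, tokens $T$, a poset $P=(S,\preceq)$, a map $\varphi\colon S\to\binom T2$, and a placement $f_0$.
\item[Question.] What is a shortest feasible swap sequence starting at $f_0$?
\end{description}
\end{mdframed}

A token that occurs in no gate is \emph{idle}.
The \emph{interaction graph} is the simple graph on the non-idle tokens whose edges are the pairs $\varphi(s)$.
We speak of a \emph{circuit instance} if the gates can be listed so that $\preceq$ is generated by the relation ``$s$ is listed before $s'$ and shares a token with it.''
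This is the usual dependency order of a quantum circuit.

From now on $G$ is a path with $n$ vertices.
A placement is then an ordering of the tokens, and $a<b$ means that $a$ is to the left of $b$.
Let $\inv(f,f')$ be the number of pairs ordered differently by $f$ and $f'$.
We use two elementary facts.
\begin{description}
\item[(F1)] One can go from $f$ to $f'$ by swapping each of these $\inv(f,f')$ pairs once and no other pair.
\item[(F2)] If $x$ lies between $a$ and $b$ at one time, and $a$ and $b$ meet at another time, then $x$ is swapped with $a$ or $b$ between these times.
\end{description}

\paragraph{Related Work}
The problem goes back to Siraichi et al.~\cite{Siraichi}.
Zhu et al.~\cite{Zhu} proved hardness for circuits of depth two or three on graphs of bounded degree.
Stargalla and Wagner~\cite{SW} proved hardness for commuting gates.
In both works the initial placement is free and the hardness comes from choosing it.
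For commuting gates and a fixed placement, Ito et al.~\cite{Ito} proved hardness when $G$ is a star.
We know of no earlier hardness result on a path for commuting gates or for a bounded number of gates per qubit.

If all gates had to be executed in one final placement, our instances would be instances of one-sided crossing minimization, which is NP-hard for stars with four leaves~\cite{MUV}.
The division of the path into three zones in Section~\ref{sec:two} is borrowed from the connection between that problem and rank aggregation~\cite{BBD}.
Rank aggregation with three voters was recently shown NP-hard by Peters~\cite{Peters} and Madarasi~\cite{Madarasi}.
We do not use these results, since our lower bound must cover sequences that execute different gates in different placements.

Two ideas from~\cite{Ito} reappear below: counting the tokens between the operands of a gate with a correction for crossing gates, and moving consecutive idle tokens together.
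The lower bound in Section~\ref{sec:apx} uses the standard amplification of coloring by graph products (see, e.g.,~\cite{LV}).
Scheduling with precedence constraints and switching costs was earlier shown hard to approximate by Bhatia, Khuller, and Naor~\cite{BKN}.

\section{Hardness: Two Gates per Qubit}\label{sec:two}

\begin{theorem}\label{thm:two}
\textsc{Qubit Routing} is NP-hard even when $G$ is a path and every component of the interaction graph is a path with at most two edges, each edge being a single gate.
This holds for chains, for antichains, and for circuit instances of depth two.
Under the Exponential Time Hypothesis (ETH), none of these cases can be solved in $2^{o(|S|)}\poly(n)$ time.
\end{theorem}

We reduce from the following problem.
It is NP-hard~\cite{GJS}, and under ETH it has no $2^{o(m)}$-time algorithm~\cite{IPZ,JS}.
Both facts hold already for maximum degree three.

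\begin{mdframed}
\noindent\textsc{Independent Set}
\begin{description}
\item[Input.] A graph $H$ on $\{1,\dots,m\}$ of maximum degree at most four.
\item[Question.] What is the largest size $\alpha(H)$ of an independent set in $H$?
\end{description}
\end{mdframed}

Let $U$ consist of the edges of $H$ and enough copies of singletons $\{v\}$ that each vertex lies in exactly four members of $U$.
Put $W=\sum_{e\in U}|e|(|e|+3)$.

The tokens are partitioned into \emph{objects}.
For every $e\in U$ and $v\in e$ we have the following objects.
\begin{center}
\begin{tabular}{lll}
object & tokens & gates\\\hline
$A_{e,v}$ & $l,p,r$ & $\{l,r\}$, $\{l,p\}$\\
$B_e$ & $l,r$ & $\{l,r\}$\\
$C_{e,v}$ & $l,p,r$ & $\{l,r\}$, $\{p,r\}$
\end{tabular}
\end{center}
We write $l(O),p(O),r(O)$ for the tokens of an object $O$, and call $\{l(O),r(O)\}$ its \emph{arc}.
Each idle token is also an object $O$, whose only token is denoted by $p(O)$.
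The tokens $p(O)$ are the \emph{middle tokens}.

The placement $f_0$ consists of a left zone, a middle zone, and a right zone.
Fix an order of $U$.
\begin{itemize}
\item The left zone holds the tokens $l(O)$. It runs through $e\in U$ in increasing order. For each $e$ it lists the objects $A_{e,v}$ by increasing $v$, then $B_e$, then the objects $C_{e,v}$ by increasing $v$.
\item The right zone holds the tokens $r(O)$. It runs through $e\in U$ in decreasing order. For each $e$ it lists the objects $A_{e,v}$ by decreasing $v$, then $B_e$, then the objects $C_{e,v}$ by decreasing $v$.
\item The middle zone consists of \emph{sites} $1,\dots,m$ in this order, with $W$ idle tokens between consecutive sites. If $e_1,\dots,e_4$ are the members containing $v$, then site $v$ is
\[
p(C_{e_1,v}),\dots,p(C_{e_4,v}),\ i_v,\ p(A_{e_1,v}),\dots,p(A_{e_4,v}),
\]
where $i_v$ is an idle token.
\end{itemize}
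There are at most $20m$ gates and $O(m^2)$ tokens.

For objects with arcs, write $O\lhd O'$ if $l(O)<l(O')$ and $r(O)<r(O')$ in $f_0$.
The relations of this form are exactly
\[
A_{e,u}\lhd B_e,\qquad B_e\lhd C_{e,v},\qquad A_{e,u}\lhd C_{e,v}\qquad(e\in U,\ u,v\in e),
\]
and any other two arcs are nested.

For distinct objects, define $\beta(O,O')$ as the sum of the following contributions:
\begin{itemize}
\item $2$ if they have nested arcs, and $1$ if they are related by $\lhd$;
\item $1$ if $O$ has an arc and $O'$ has a middle token;
\item $1$ if $O'$ has an arc and $O$ has a middle token.
\end{itemize}
Let $\beta=8m+\sum_{\{O,O'\}}\beta(O,O')$, where $8m$ is the number of three-token objects, and let $K=\beta+W$.
Theorem~\ref{thm:two} follows from the next statement.

\begin{proposition}\label{prop:two}
For every partial order on $S$, the optimal value of the above instance is $K-2\alpha(H)$.
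\end{proposition}

\subsection{Proof of Proposition~\ref{prop:two}}

\subsubsection*{Upper bound}
Given an ordering of the objects, form a placement by writing each $A$-object as $(p,l,r)$, each $B$-object as $(l,r)$, and each $C$-object as $(l,r,p)$.
We call this a \emph{block placement}.
All gates can be executed in it, so any swap sequence ending in it is feasible for every poset.

We count its inversions with respect to $f_0$.
Each three-token object contains one.
An arc and the middle token of another object give one.
Two nested arcs give two.
The arcs of $O\lhd O'$ give one if $O$ comes first, and three otherwise; in the latter case we call the pair \emph{reversed}.
The total is therefore
\begin{equation}\label{eq:static}
\beta+(\text{inversions among middle tokens})+2\cdot(\text{reversed pairs}).
\end{equation}

First order the objects with middle tokens as in the middle zone, and put all $B$-objects at the far left.
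For each $e$, the reversed pairs are the $\binom{|e|+1}{2}$ pairs $(A_{e,u},C_{e,v})$ with $v\le u$ and the $|e|$ pairs $(A_{e,u},B_e)$.
So \eqref{eq:static} equals $\beta+W=K$.

Now let $I$ be an independent set.
For every $v\in I$, replace site $v$ by
\[
A_{e_1,v},B_{e_1},C_{e_1,v},\ \dots,\ A_{e_4,v},B_{e_4},C_{e_4,v},\ i_v .
\]
No $B$-object is needed twice, because $I$ is independent.
The replacement creates $10+4=14$ inversions among middle tokens.
For each $j$, the pair $(A_{e_j,v},C_{e_j,v})$ is no longer reversed.
Moreover, $B_{e_j}$ is now in $|e_j|-1$ reversed pairs instead of $|e_j|$: it is in none at $v$, and in one at the other site of $e_j$ if there is such a site.
Thus each $v\in I$ changes \eqref{eq:static} by $14-2\cdot 8=-2$.
By (F1), some block placement $f^*$ can be reached with $K-2\alpha(H)$ swaps.

\subsubsection*{Lower bound}
Fix a swap sequence of length $\ell$ in which the tokens of every gate meet at some time.
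We assume nothing about the order of the meetings.
For disjoint token sets $Q,Q'$, let $\sw(Q,Q')$ be the number of swaps between a token of $Q$ and a token of $Q'$.

\begin{lemma}\label{lem:cross}
Let $a<c<b<d$ at time $0$.
Suppose that $a$ and $b$ meet at some time, and that $c$ and $d$ meet at a time $\tau$ at which $b$ is to their right.
Then $\sw(\{a,b\},\{c,d\})\ge3$.
The mirror image of this statement also holds.
\end{lemma}

\begin{proof}
The tokens $b$ and $d$ are swapped before $\tau$.
If $a$ is to the right of $c$ and $d$ at time $\tau$, it has been swapped with both, and we are done.
Otherwise $c$ and $d$ lie between $a$ and $b$ at time $\tau$.
If $a$ and $b$ meet after $\tau$, then (F2) gives two swaps after $\tau$.
If they meet before $\tau$, then (F2) gives a swap of $c$ with $a$ or $b$ before that meeting, and another between the meeting and $\tau$.
\end{proof}

For each $e$, fix a time $\tau_e$ at which the two tokens of $B_e$ meet.
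The following pairs are called \emph{bad}:
\begin{enumerate}
\item[(i)] $(A_{e,u},C_{e,v})$, if $p(C_{e,v})<p(A_{e,u})$ at all times;
\item[(ii)] $(A_{e,u},B_e)$, if $p(A_{e,u})$ is to the right of $B_e$ at time $\tau_e$;
\item[(iii)] $(B_e,C_{e,v})$, if $p(C_{e,v})$ is to the left of $B_e$ at time $\tau_e$.
\end{enumerate}
Let $\nu$ be the number of bad pairs, and $\mu$ the number of swaps between two middle tokens.

\begin{lemma}\label{lem:bad}
$\ell\ge\beta+\mu+2\nu$.
\end{lemma}

\begin{proof}
Every middle token starts inside every arc.
By (F2), there is a swap within each three-token object, and a swap between each arc and the middle token of each other object.
Also by (F2), there are two swaps between nested arcs, and one between arcs related by $\lhd$.
Hence at least $\beta(O,O')$ swaps take place between $O$ and $O'$, not counting swaps of two middle tokens.
It remains to find two more for each bad pair.
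In the proof we omit the indices $e,u,v$.

In case (i), $\beta(A,C)=3$, and $p(A)$ and $p(C)$ are never swapped.
Lemma~\ref{lem:cross} with $(a,b,c,d)=(l(A),p(A),p(C),r(C))$ gives three swaps.
By (F2), $l(C)$ is swapped with $l(A)$ or $p(A)$, and $r(A)$ is swapped with $p(C)$ or $r(C)$.
These five swaps are distinct.

In case (ii), $\beta(A,B)=2$.
Lemma~\ref{lem:cross} with $(a,b,c,d)=(l(A),p(A),l(B),r(B))$ gives three swaps.
By (F2), $r(A)$ is swapped with a token of $B$, which gives a fourth.
Case (iii) is the mirror image of case (ii).
\end{proof}

Suppose that two middle tokens from different sites are swapped.
Then each of $W$ idle tokens between them is swapped with one of the two.
So $\mu\ge W$ and $\ell\ge K$, as required.
We may thus assume that middle tokens from different sites keep their order.

Say that $e$ is \emph{active at} $v\in e$ if $p(A_{e,v})$ and $p(C_{e,v})$ are swapped at some time.
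Let $a_v\le4$ be the number of members active at $v$, and let $U'$ be the set of members active at some vertex.

\begin{lemma}\label{lem:count}
$\mu\ge\sum_v\bigl(5a_v-\binom{a_v}2\bigr)$ and $2\nu\ge W-2\sum_v a_v-2|U'|$.
\end{lemma}

\begin{proof}
Let $e$ be active at $v$.
Four tokens lie between $p(C_{e,v})$ and $p(A_{e,v})$ in $f_0$, and each is swapped with one of these two.
Together with $\{p(C_{e,v}),p(A_{e,v})\}$, this gives five swapped pairs within site $v$.
For $j<j'$, the only pair that can be counted for both $e_j$ and $e_{j'}$ is $\{p(C_{e_{j'},v}),p(A_{e_j,v})\}$.
This proves the first inequality.

The number of bad pairs of type (i) is $\sum_e\binom{|e|+1}2-\sum_v a_v$.
Next fix $e$.
A vertex $v\in e$ gives a bad pair of type (ii) or (iii) unless, at time $\tau_e$, the token $p(A_{e,v})$ is to the left of $B_e$ and $p(C_{e,v})$ is to its right.
This exception requires $e$ to be active at $v$.
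It occurs for at most one $v\in e$, since the sites keep their order.
So there are at least $\sum_e|e|-|U'|$ bad pairs of types (ii) and (iii).
Adding the two counts proves the second inequality.
\end{proof}

Assign each member of $U'$ to one vertex at which it is active, and let $a'_v\le a_v$ be the number assigned to $v$.
The function $g(a)=3a-\binom a2$ takes the values $0,3,5,6,6$ at $a=0,\dots,4$, so it is nondecreasing there.
Lemmas~\ref{lem:bad} and~\ref{lem:count} give
\[
\ell\ \ge\ K+\sum_v\bigl(g(a_v)-2a'_v\bigr)\ \ge\ K+\sum_v\bigl(g(a'_v)-2a'_v\bigr).
\]
The last summand is $0,1,1,0,-2$ for $a'_v=0,\dots,4$.
The vertices with $a'_v=4$ form an independent set, because an edge is assigned to at most one of its ends.
Hence $\ell\ge K-2\alpha(H)$. \qed

\section{Hardness: A Single Shared Qubit}\label{sec:hub}

\begin{theorem}\label{thm:hub}
\textsc{Qubit Routing} is NP-hard even when $G$ is a path, $P$ is a chain, one token is involved in every gate, and every other token is involved in at most one gate.
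Under ETH, this case cannot be solved in $2^{o(|S|)}\poly(n)$ time.
\end{theorem}

Such an instance is a circuit instance whose interaction graph is a star.
We obtain it from the instance of Section~\ref{sec:two}, whose $N$ tokens we now call the \emph{core}.
The \emph{center} of an $A$-object or a $B$-object is its token $l$, and the center of a $C$-object is its token $r$.
The other tokens of these objects are \emph{leaves}.
The old gates join each center to its leaves.

Let $q$ be twice the number of objects with arcs.
Give each of these objects its own \emph{round} $j\in\{1,\dots,q\}$, with $j$ odd for $A$-objects and $B$-objects and $j$ even for $C$-objects.
Add a token $h$ and \emph{anchors} $a_j,b_j$ for $1\le j\le q$, and start from the placement
\[
a_q,\dots,a_1,\ h,\ (\text{the core, ordered as in }f_0),\ b_1,\dots,b_q .
\]
Discard the old gates.
The new chain runs through the rounds $1,\dots,q$.
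In round $j$, the token $h$ has one gate with each of the following tokens, in this order:
\[
a_j,\ p,\ r,\ l,\ b_j\quad(j\text{ odd}),\qquad\qquad b_j,\ p,\ l,\ r,\ a_j\quad(j\text{ even}).
\]
Here $p,l,r$ belong to the object of round $j$, and tokens that do not exist are omitted.
There are $O(m)$ gates, so it suffices to prove the following.

\begin{proposition}\label{prop:hub}
The optimal value of the new instance is $K-2\alpha(H)+qN+q(q-1)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:hub}}

\subsubsection*{Upper bound}
Rearrange the core into the block placement $f^*$ with $K-2\alpha(H)$ swaps.
In round $j$, move $a_j$ and $b_j$ inward past the $j-1$ earlier anchors on their respective sides.
Then move $h$ across the core, rightward if $j$ is odd and leftward if $j$ is even.
When $h$ passes through a block $(p,l,r)$ rightward, it first meets $p$, and later meets $r$ and $l$ simultaneously.
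The other blocks behave in the same way, so all gates of the round are executed in order.
Round $j$ uses $N+2(j-1)$ swaps, and summing over $j$ gives the bound.

\subsubsection*{Lower bound}
Take a feasible sequence of length $\ell$, and let $\ell_0$ be its number of swaps between two core tokens.
Let $s_j\le t_j$ be the times of the first and last gates of round $j$.
A token is \emph{inner} for round $j$ if it is in the core or is an anchor of an earlier round.
For odd $j$ and inner $x$, define
\[
c_j(x)=[\,x<h\text{ at time }s_j\,]+(\text{swaps of $x$ and $h$ between $s_j$ and $t_j$})+[\,h<x\text{ at time }t_j\,],
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.
For even $j$, use the mirror image of this definition.
In both cases $c_j(x)$ is odd.

Let $j$ be odd.
If $x<h$ at time $s_j$, then also $x<a_j$ at that time, so $x$ has been swapped with $a_j$.
Likewise, if $h<x$ at time $t_j$, then $x$ has been swapped with $b_j$.
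Even rounds are symmetric.
Thus each $c_j(x)$ is accounted for by actual swaps, and different pairs $(j,x)$ use different swaps.
As round $j$ has $2(j-1)$ inner anchors,
\begin{equation}\label{eq:hub}
\ell\ \ge\ \ell_0+q(q-1)+\sum_{j=1}^q\sum_{x\in\text{core}}c_j(x).
\end{equation}

We modify the sequence in two steps.
First, delete the anchors and keep $h$ at an end of the path between rounds.
In an odd round, $h$ walks from the left end to its original position at time $s_j$, moves as in the original sequence until $t_j$, and then walks to the right end.
Even rounds are mirrored.
In the resulting sequence $\mathbf f'$, the token $h$ is swapped exactly $c_j(x)$ times with $x$ in round $j$.
During the round it still meets the leaves of the object and then its center.

Second, we eliminate $h$.
In a round whose object has center $c$, let $J$ be the interval of $\mathbf f'$ from the first meeting of $h$ and $c$ in that round to the execution of their gate.
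During $J$, delete $c$ and rename $h$ as $c$.
At all other times, delete $h$.
Since $h$ and $c$ are adjacent at both ends of $J$, this gives a swap sequence $\mathbf f''$ on the core, starting at $f_0$.

For a core token $x\ne c$, the numbers of swaps of $x$ with $h$ and with $c$ during $J$ have the same parity.
Their difference is even and at most the odd number $c_j(x)$, so it is at most $c_j(x)-1$.
By \eqref{eq:hub},
\[
|\mathbf f''|\ \le\ \ell_0+\sum_{j}\sum_{x\in\text{core}}(c_j(x)-1)\ \le\ \ell-q(q-1)-qN .
\]

Finally, every center $c$ meets each of its leaves $y$ in $\mathbf f''$.
By symmetry, let the round be odd, so that $c<y$ in $f_0$.
If the gate $\{h,y\}$ is executed during $J$, the claim is immediate.
Otherwise it is executed before $J$, while $h$ is still to the left of $c$.
At that time $y<c$, also in $\mathbf f''$.
Hence $y$ and $c$ have been swapped in $\mathbf f''$, and so they have met.
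Proposition~\ref{prop:two} for the antichain now gives $|\mathbf f''|\ge K-2\alpha(H)$. \qed

\section{Algorithm for Few Qubits in Large Components}\label{sec:alg}

In this section, $X\subseteq T$ is a union of components of the interaction graph that includes every component with at least three vertices.
Let $k=|X|$, let $S_X$ be the set of gates on $X$, and let $\delta$ be the number of downsets of $(S_X,\preceq)$.

\begin{theorem}\label{thm:alg}
Suppose that $G$ is a path and that no gate outside $S_X$ precedes a gate in $S_X$.
Then \textsc{Qubit Routing} can be solved in $2^{O(k^2\log k)}\poly(n,|S|,\delta)$ time.
\end{theorem}

Taking $X=\emptyset$ gives the case of disjoint pairs.
Taking all non-idle tokens gives fixed-parameter tractability in $|S|$, with a worse running time than in~\cite{Ito}.

The set $Y=T\setminus X$ splits into \emph{objects}, each an idle token or a two-vertex component.
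Let $l(O)$ and $r(O)$ be the leftmost and rightmost tokens of $O$ in $f_0$; they coincide if $O$ is idle.
Write $O\lhd O'$ if $l(O)<l(O')$ and $r(O)<r(O')$ in $f_0$.
Let $\gamma(O,O')$ be the larger of two numbers: the number of tokens of $O'$ strictly between $l(O)$ and $r(O)$ in $f_0$, and the same with $O$ and $O'$ exchanged.
Put $\gamma=\sum_{\{O,O'\}}\gamma(O,O')$.
This is the optimal value for $Y$ alone~\cite{Ito}.

An ordering $\sigma$ of $X$ has \emph{gaps} $0,\dots,k$.
We write $\sigma[x]$ for the set of its first $x$ tokens, which are those to the left of gap $x$.
Let $\sigma_0$ be the ordering given by $f_0$, and let $x(w)$ be the gap containing $w\in Y$ in $f_0$.

Put $L=|S_X|+1$.
A \emph{schedule} consists of a linear extension $s_1,\dots,s_{L-1}$ of $S_X$ and orderings $\sigma_1,\dots,\sigma_L$ of $X$, such that the tokens of $s_t$ are adjacent in $\sigma_t$ for every $t<L$.
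A \emph{route} is a sequence of gaps $x_0,\dots,x_L$ such that $x_t$ is not the gap between the tokens of $s_t$, for $1\le t<L$.
Its cost is
\[
\sum_{t=1}^L\bigl|\sigma_{t-1}[x_{t-1}]\,\triangle\,\sigma_t[x_t]\bigr| .
\]
Let $d(x,y)$ be the least cost of a route from $x$ to $y$, and put $D_O(y)=d(x(l(O)),y)+d(x(r(O)),y)$.
The \emph{value} of the schedule is
\[
\sum_{t=1}^L\inv(\sigma_{t-1},\sigma_t)+\sum_O\frac{|O|}2\min_y D_O(y).
\]
In words, each object independently takes its cheapest way into a single final gap.
We show that the objects can do so without obstructing each other.

\begin{proposition}\label{prop:alg}
The optimal value is $\gamma$ plus the minimum value of a schedule.
From a schedule of value $z$, a feasible swap sequence of length $\gamma+z$ can be constructed in polynomial time.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:alg}}

\subsubsection*{Lower bound}
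By (F2), a feasible sequence has at least $\gamma$ swaps within $Y$.
Its placements at the times of the gates in $S_X$, followed by its last placement, define a schedule.
The number of swaps within $X$ is at least $\sum_t\inv(\sigma_{t-1},\sigma_t)$.

For $w\in Y$, the set of tokens of $X$ to the left of $w$ changes only when $w$ is swapped with a token of $X$, and then by one element.
So $w$ traces a route whose cost is at most the number of these swaps.
This handles the idle objects.
If $O$ is a pair, its two tokens have the same set on their left when they meet.
From that time on, let both follow the one that has fewer remaining swaps with $X$.
We obtain two routes ending in the same gap, of total cost at most the number of swaps between $O$ and $X$.
Hence the length is at least $\gamma$ plus the value of the schedule.

\subsubsection*{Upper bound}
Fix a schedule of value $z$, and let $y_O$ be the smallest minimizer of $D_O$.

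\begin{lemma}\label{lem:monge}
If $O\lhd O'$, then $y_O\le y_{O'}$.
\end{lemma}

\begin{proof}
For orderings $\sigma,\sigma'$ of $X$, put $c(x,y)=|\sigma[x]\triangle\sigma'[y]|$.
For $x\le x'$ and $y\le y'$,
\[
c(x,y')+c(x',y)-c(x,y)-c(x',y')=2\,\bigl|(\sigma[x']\setminus\sigma[x])\cap(\sigma'[y']\setminus\sigma'[y])\bigr|\ge0 .
\]
Thus replacing two routes by their pointwise minimum and maximum, which are again routes, does not increase the total cost.
It follows that $d(x,y)+d(x',y')\le d(x,y')+d(x',y)$.
If $y_{O'}<y_O$, applying this to the left tokens and to the right tokens gives
\[
D_O(y_{O'})+D_{O'}(y_O)\le D_O(y_O)+D_{O'}(y_{O'}).
\]
Since $y_{O'}$ minimizes $D_{O'}$, we get $D_O(y_{O'})\le D_O(y_O)$.
This contradicts the choice of $y_O$.
\end{proof}

For each token $w$ of each object $O$, choose a cheapest route from $x(w)$ to $y_O$.
For $1\le t\le L$, let $F_t$ be a placement that orders $X$ as $\sigma_t$ and puts each token of $Y$ in the gap given by its route.
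In $F_L$, let every object be contiguous and keep its internal order from $f_0$, and let the objects within a gap be sorted by the initial position of $l(O)$.
Connect $f_0,F_1,\dots,F_L$ using (F1).
Exactly $z$ swaps involve a token of $X$, and $s_t$ can be executed in $F_t$.

If two tokens of $Y$ are swapped twice, omit these two swaps and perform all other swaps on the same edges of $G$ as before.
This only exchanges the roles of the two tokens in the meantime.
It affects neither the positions of the tokens of $X$ nor the last placement.
Repeating this, we may assume that any two tokens of $Y$ are swapped at most once.

The number of swaps within $Y$ is now the number of inversions within $Y$ between $f_0$ and $F_L$.
If $O\lhd O'$, then $O$ precedes $O'$ in $F_L$ by Lemma~\ref{lem:monge}.
So they give no inversion if their initial intervals are disjoint, and one if the intervals cross.
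If $O'$ is nested in $O$, they give $|O'|$ inversions in either order.
In each case the number is $\gamma(O,O')$.
All gates outside $S_X$ can be executed in $F_L$, and the assumption on $P$ allows us to execute them last.
The sequence is therefore feasible and has length $\gamma+z$. \qed

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Objects with the same triple $(|O|,x(l(O)),x(r(O)))$ contribute equally to the value of any schedule.
Keep one representative for each of the $O(k^2+1)$ triples, weighted by the number of objects it represents.

Form a digraph whose nodes consist of a downset of $S_X$, an ordering of $X$, and a gap for each token of each representative.
An arc adds one gate to the downset.
It may lead to any ordering and gaps for which the tokens of that gate are adjacent with no representative token between them.
From a node with downset $S_X$, a final arc leads to any ordering and gaps in which each representative occupies a single gap.
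The length of an arc is the number of inversions between the two orderings plus the weighted route costs of this step.

A shortest path from the initial state that ends with a final arc gives a schedule of minimum value.
The digraph has $2^{O(k^2\log k)}\delta$ nodes, and Proposition~\ref{prop:alg} completes the proof.
\end{proof}

\subsection{The dichotomy}

For a graph $\Gamma$, let $\kappa(\Gamma)$ be the number of vertices in components with at least three vertices.

\begin{theorem}\label{thm:dich}
Let $\mathcal H$ be a class of graphs closed under taking subgraphs.
Consider \textsc{Qubit Routing} on paths, restricted to circuit instances whose interaction graph is in $\mathcal H$.
This problem is polynomial-time solvable if $\kappa$ is bounded on $\mathcal H$, and NP-hard otherwise.
\end{theorem}

\begin{proof}
In a circuit instance, gates in different components are incomparable, and the gates on each token form a chain.
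Let $X$ be the union of the components with at least three vertices.
A downset of $S_X$ is determined by its number of gates on each token, so $\delta\le(|S|+1)^{|X|}$.
If $\kappa$ is bounded, Theorem~\ref{thm:alg} gives a polynomial-time algorithm.

Suppose that $\kappa$ is unbounded.
If the degrees in $\mathcal H$ are unbounded, then $\mathcal H$ contains all stars, and Theorem~\ref{thm:hub} applies.
Otherwise let $\Delta$ bound the degrees.
In $\Gamma\in\mathcal H$, take a maximal family of vertex-disjoint paths with two edges, and let $t$ be its size.
Deleting these paths leaves components with at most two vertices, and at most $3t\Delta$ of them are adjacent to a deleted vertex.
Hence $\kappa(\Gamma)\le3t+6t\Delta$, and $t$ is unbounded on $\mathcal H$.
So $\mathcal H$ contains every disjoint union of paths with at most two edges, and Theorem~\ref{thm:two} applies.
\end{proof}

\section{Approximability: Paths and Arbitrary Posets}\label{sec:apx}

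We now allow any poset, so that gates sharing a token may be incomparable.

\begin{theorem}\label{thm:apx}
On a path, \textsc{Qubit Routing} has a polynomial-time $O(n^2|S|^{1/2})$-approximation algorithm.
Unless $\mathrm P=\mathrm{NP}$, for no constants $c\ge0$ and $0<\varepsilon\le1/2$ does it have a polynomial-time $n^c|S|^{1/2-\varepsilon}$-approximation algorithm, even when $P$ is a disjoint union of chains.
\end{theorem}

A placement \emph{realizes} a set of gates if the tokens of each of these gates are adjacent in it.
Such a placement exists exactly when the corresponding pairs form a disjoint union of paths, and it is then easy to find.

\begin{proof}[Proof of the upper bound]
If $f_0$ realizes $S$, use no swap.
Otherwise the optimal value $\ell^*$ is at least $1$.
Put $r=\lceil|S|^{1/2}\rceil$.
For a gate $s$, let $R(s)$ be the current set of unexecuted gates $s'\preceq s$.
Repeat the following phase until no gate remains.
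\begin{enumerate}
\item Mark every unexecuted gate $s$ for which some placement realizes $R(s)$.
\item While a marked gate has $|R(s)|\ge r$, move to a placement that realizes $R(s)$ and execute $R(s)$.
\item Reverse the placement $r$ times. Any two tokens meet during a reversal, so in each reversal we execute all gates that are minimal among those remaining at its start.
\end{enumerate}
A phase executes all the gates it marks.

Let $i(\cdot)$ give the execution times in an optimal sequence $f_0\leadsto\dots\leadsto f_{\ell^*}$.
By induction, after $j$ phases we have executed all gates with $i(s)<j$.
Indeed, if $i(s)=j$ and $s$ is still unexecuted after $j$ phases, then $f_j$ realizes $R(s)$, so the next phase marks $s$.
Hence there are at most $\ell^*+1$ phases.
Step 2 makes at most $r$ moves in total, and each move or reversal uses at most $\binom n2$ swaps.
The length is at most $\binom n2r(\ell^*+2)=O(n^2|S|^{1/2})\,\ell^*$.
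\end{proof}

\begin{proof}[Proof of the lower bound]
Zuckerman~\cite{Zuckerman} proved that, for every $\eta>0$, it is NP-hard to approximate the chromatic number $\chi$ of an $m$-vertex graph within $m^{1-\eta}$.
Let $H$ be such a graph, with at least one edge and with its vertices ordered.
Fix the constant $k=\lceil(2c+3)/\varepsilon\rceil$.

For each $i\in\{1,\dots,k\}$ and each edge $e$ of $H$, create three tokens $x_{i,e},y_{i,e},z_{i,e}$, placed consecutively in this order.
For $w\in V(H)^k$, define a list $Q_w$ of pairs as follows.
If $w_i$ is the smaller end of $e$, include $\{x_{i,e},y_{i,e}\}$ and $\{y_{i,e},z_{i,e}\}$.
If $w_i$ is the larger end of $e$, include $\{x_{i,e},z_{i,e}\}$.
The poset is the disjoint union, over all $w$, of a chain consisting of $m^k$ copies of $Q_w$.
Then $n=O(m^2)$ and $|S|=O(m^{2k+1})$.

Let $I_1,\dots,I_k$ be independent sets of $H$.
Order the triple $(i,e)$ as $x,z,y$ if the larger end of $e$ is in $I_i$, and as $x,y,z$ otherwise.
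This placement realizes $Q_w$ for all $w\in I_1\times\dots\times I_k$.
Any two placements of this form are at most $n/3$ swaps apart.
Taking all $k$-tuples of color classes of an optimal coloring shows that $\ell^*\le n\chi^k/3$.

Conversely, given a feasible sequence of length $\ell$, put $\lambda=(\ell+1)^{1/k}$.
We claim that in any nonempty $Z\subseteq V(H)$ we can find an independent set of size at least $|Z|/\lambda$.
If $\ell\ge m^k$, a single vertex suffices.
Otherwise, for every $w$, some copy of $Q_w$ is executed within a single placement.
Thus one placement realizes $Q_w$ for at least $|Z|^k/(\ell+1)$ tuples $w\in Z^k$.
Since no placement realizes a triangle, each of the $k$ coordinate projections of this set of tuples is independent.
One projection has size at least $|Z|/\lambda$, which proves the claim.

Removing such independent sets repeatedly colors $H$ with at most $1+\lambda\ln m$ colors.
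An approximation ratio $\rho=n^c|S|^{1/2-\varepsilon}$ would give $\ell+1\le\rho n\chi^k$, and hence
\[
\lambda\le(\rho n)^{1/k}\chi=O\bigl(m^{1-2\varepsilon+(2c+3)/k}\bigr)\chi=O(m^{1-\varepsilon})\chi .
\]
We could then approximate $\chi$ within $O(m^{1-\varepsilon}\log m)$, which implies $\mathrm P=\mathrm{NP}$.
\end{proof}

\section{Concluding Remarks}

For circuits on a path, the subgraph-closed classes of interaction graphs are now classified.
Unless $\mathrm P=\mathrm{NP}$, the tractable ones are exactly those whose members consist of disjoint pairs and a bounded number of further qubits.

Three questions are not settled here.
First, the hardness half of Theorem~\ref{thm:dich} also holds for chains, but its algorithmic half needs the gates on disjoint pairs to be postponable.
We do not know the complexity when a chain interleaves them with a bounded number of other gates.
Second, the lower bound in Theorem~\ref{thm:apx} uses incomparable gates that share qubits, so it does not determine the approximability of chains or of circuit instances.
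Third, unlike the reduction in~\cite{Ito}, those of Sections~\ref{sec:two} and~\ref{sec:hub} depend on the given initial placement.
It remains open how many gates per qubit cause hardness when that placement may also be chosen.

\end{document}
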